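# A short proof of the asymptotic Dirichlet-to-Neumann formula for dispersive equations on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao, Mantzavinos and Hoefer determined the large-time Dirichlet-to-Neumann map for two families of linear dispersive equations on the half-line with asymptotically periodic boundary data. We give a short, self-contained proof. It reads off the Fourier coefficients as Abel means, and needs no solution formula, contour deformation or formula for the roots. The same argument removes their non-resonance condition and proves their conjecture for the full five-parameter family.

## 1. The theorem

Consider

$$
(1-\alpha\partial_x^2)u_t=iA_0u+A_1u_x+iA_2u_{xx}+A_3u_{xxx},\qquad x,t>0, \tag{1}
$$

with real coefficients, $\alpha\ge0$ and $A_3\le0$. In [MMH], $\alpha$ is called $A_{-2}$. Put

$$
\Omega(k)=A_3k^3+A_2k^2-A_1k-A_0,\qquad M(k)=1+\alpha k^2,\qquad \omega=\Omega/M .
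$$

With $D_x=-i\partial_x$, equation (1) reads $M(D_x)u_t=-i\Omega(D_x)u$. Let $\mathbb H$ be the open upper half-plane, and let

$$
D^+=\{k\in\mathbb H:\operatorname{Re}(i\omega(k))<0\}=\{k\in\mathbb H:\omega(k)\in\mathbb H\}.
$$

The theorem concerns roots on $\partial D^+$, so it has meaning only if $D^+\neq\emptyset$. We assume this, and treat the degenerate case in Section 5. It follows that $\omega$ is not constant. It also follows that $\Omega$ and $M$ have no common zero, since otherwise $M$ divides $\Omega$, and $\omega=(A_3k+A_2)/\alpha$ maps no point of $\mathbb H$ into $\mathbb H$.

As in [MMH], solutions are smooth and decay in $x$. Precisely, a *solution* is a function that satisfies (1) and belongs to $C^1([0,\infty);H^m(0,\infty))$ for every $m$. No bound on these norms as $t\to\infty$ is assumed. The initial datum $u_0=u(\cdot,0)$ is otherwise arbitrary, so if this regularity holds only from some time on, one can start the clock there.

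We write $f\sim p$ if $f(t)-p(t)\to0$ as $t\to\infty$. A continuous function $f$ on $[0,\infty)$ is *asymptotically periodic* if $f\sim p$ for some periodic $p$, of any period. Then $f$ is bounded, and $p$ is continuous because it is a uniform limit of translates of $f$.

**Theorem.** *Let $u$ be a solution whose boundary values $g_j(t)=\partial_x^ju(0,t)$, $j\ge0$, are asymptotically periodic, with*

$$
g_0(t)\sim\sum_{n\in\mathbb Z}a_ne^{in\omega_0t},\qquad \sum_n|a_n|<\infty,\qquad \omega_0\ge0 .
$$

*(If $\omega_0=0$, collect the series into the single term $n=0$.)*

**(a)** *For each $n$, the equation*

$$
A_3k^3+(A_2+n\omega_0\alpha)k^2-A_1k-A_0+n\omega_0=0 \tag{2}
$$

*has at most one root $k_0(n)$ on $\partial D^+$. It has exactly one, except possibly in the resonant case $\alpha>0$, $A_3=0$, $A_2+n\omega_0\alpha=0$. If it has none, then $a_n=0$, and the $n$-th term is omitted below.*

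**(b)** *For every $j\ge0$,*

$$
\partial_x^ju(0,t)\sim i^j\sum_{n\in\mathbb Z}k_0(n)^j\,a_n\,e^{in\omega_0t}. \tag{3}
$$

*More generally, whenever $\partial_x^ju(x,\cdot)$ is asymptotically periodic for a given $x\geq 0$,*

$$
\partial_x^ju(x,t)\sim i^j\sum_{n\in\mathbb Z}k_0(n)^j\,a_n\,e^{i(k_0(n)x+n\omega_0t)}. \tag{4}
$$

*All these series converge absolutely.*

## 2. Previous work and what is new

Eventual periodicity for the linearized KdV and BBM equations was established in [BW], [SWY] and [HWY]. Bona and Lenells [BL] obtained (3) for $j=1,2$, with error $O(t^{-3/2})$, for the linearized KdV equation with zero initial datum and a sinusoidal boundary datum of non-critical frequency. Fokas and van der Weele [FW] developed an algebraic method for finding the Fourier coefficients of the unknown boundary values.

The best previous result for (1) is Theorem 1.1 of [MMH]. It gives (3), with $k_0(n)$ the unique root on $\partial D^+$, for two families:

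- **(I)** $\alpha=0$ and $A_3<0$;
- **(II)** $\alpha>0$, $A_3=0$ and $A_2/(\omega_0\alpha)\notin\mathbb Z$.

The general case is stated there as a conjecture. I know of no other proof of that theorem, and of no proof of the conjecture.

The argument of [MMH] substitutes Fourier series into the spatial Fourier transform of (1) and requires certain singularities to be removable. It locates the roots by Cardano's formula for (I) and by a separate case analysis for (II). When all the roots are real, one must also decide which singularities are removable. This is done for linear KdV and BBM by deforming contours in explicit solution formulas. For other coefficients it is remarked that the same analysis can be carried out.

**What is new.** The proof below replaces all these steps by one identity, equation (7). The root is selected at complex frequency, where there is only one candidate, and the Laplace transform is never inverted. This has three consequences.

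1. All coefficients, frequencies (critical ones included), derivatives and initial data are treated at once. No interchange of limits has to be assumed.
2. The conjecture of [MMH] follows, including the mixed case $\alpha>0$, $A_3<0$. Its assertion about the radiation condition is proved in Section 4.
3. Neither non-resonance nor a common period for the $g_j$ is needed.

Like Theorem 1.1 of [MMH], our theorem takes asymptotic periodicity as a hypothesis. We do not treat the separate results of that paper on asymptotics along rays.

The tools are classical. Moving the frequency into $\mathbb H$ is the causality heuristic of wave theory [L], recalled in the introduction of [MMH]. The Laplace transform in time was used on the half-line in [BSZ] and [BW]. Counting decaying modes and following them to real frequencies is standard for hyperbolic boundary problems [H, K], and our count is the Hermite–Biehler argument. No result from these works is used.

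## 3. Proof of the theorem

Put $P_z=\Omega-zM$. Equation (2) is $P_\lambda(k)=0$ with $\lambda=-n\omega_0$.

**Lemma 1.**

1. *For $z\in\mathbb H$, the polynomial $P_z$ has no real root and exactly one root $\kappa(z)$ in $\mathbb H$, counted with multiplicity.*
2. *For real $\lambda$, the limit $\kappa(\lambda)=\lim_{\mathbb H\ni z\to\lambda}\kappa(z)$ exists in $\mathbb C\cup\{\infty\}$. It is finite, except possibly when $\alpha>0$, $A_3=0$ and $\lambda=A_2/\alpha$.*
3. *If $\kappa(\lambda)$ is finite, it is the unique root of $P_\lambda$ on $\partial D^+$. Otherwise there is no such root.*

*Proof.* 1. For real $k$ we have $\operatorname{Im}P_z(k)=-M(k)\operatorname{Im}z<0$. So there is no real root, and we may take $\arg P_z(k)\in(-\pi,0)$. As $k$ runs from $-\infty$ to $\infty$, this argument changes by $\pi(N_+-N_-)$, where $N_\pm$ count the roots above and below the real axis. Hence $|N_+-N_-|\le1$.

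In degree two, this forces $N_+=1$. In degree three, $A_3<0$ makes the argument go from $0$ to $-\pi$, so again $N_+=1$. In degree one, $P_z=-A_1k-A_0-z$, where $A_1<0$ because $D^+\ne\emptyset$, and the root lies in $\mathbb H$.

2. The simple root $\kappa(z)$ is continuous on $\mathbb H$. Its cluster set at $\lambda$ in the Riemann sphere is

$$
\bigcap_{r>0}\overline{\kappa(\{z\in\mathbb H:|z-\lambda|<r\})}.
$$

This is a nested intersection of compact connected sets, so it is nonempty and connected. Its finite points are roots of the nonzero polynomial $P_\lambda$. It is therefore a single point. That point is finite unless the leading coefficient of $P_z$ vanishes at $z=\lambda$, which happens only in the stated case.

3. Since $\Omega$ and $M$ have no common zero, $P_z(k)=0$ is equivalent to $\omega(k)=z$. Thus $\kappa:\mathbb H\to D^+$ is a bijection with inverse $\omega$. If $\kappa(\lambda)$ is finite, it is a root of $P_\lambda$ and lies in $\overline{D^+}\setminus D^+=\partial D^+$. Conversely, suppose that $P_\lambda(k)=0$ and that points $k_\ell\in D^+$ tend to $k$. Then $\omega(k_\ell)\to\lambda$, so $k=\lim\kappa(\omega(k_\ell))=\kappa(\lambda)$. ∎

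**Lemma 2 (Abel means).** *Let $f$ be asymptotically periodic, with periodic limit $p$. For each real $\lambda$, the limit*

$$
[f]_\lambda=\lim_{\varepsilon\downarrow0}\ \varepsilon\int_0^\infty e^{i(\lambda+i\varepsilon)t}f(t)\,dt
$$

*exists and equals the coefficient of $e^{-i\lambda t}$ in the Fourier series of $p$ (zero if there is no such term).*

*Proof.* The mean and the coefficient are both linear in $f$ and bounded by $\sup|f|$. By uniform approximation of $f-p$ and of $p$, it suffices to consider compactly supported $f$ and $f=e^{-i\mu t}$ with $\mu$ real. In the first case the limit is $0$. In the second the mean is $\varepsilon/(\varepsilon-i(\lambda-\mu))$, which tends to $1$ if $\mu=\lambda$ and to $0$ otherwise. ∎

We now prove the theorem.

**Step 1: the solution grows slowly.** Fix $j$ and put $v=\partial_x^ju$, which also solves (1). Norms and inner products are those of $L^2(0,\infty)$, and in this step $M,\Omega$ stand for $M(D_x),\Omega(D_x)$.

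All the boundary values $g_\ell$ are bounded, so each integration by parts in $x$ produces a term that is $O(1)$ uniformly in $t$. Since the polynomials $M$ and $\Omega$ are real, both $\langle Mv,\Omega v\rangle$ and $\langle\Omega v,Mv\rangle$ equal $\langle M\Omega v,v\rangle+O(1)$. Hence

$$
\frac{d}{dt}\|Mv\|^2=i\langle Mv,\Omega v\rangle-i\langle\Omega v,Mv\rangle=O(1).
$$

Also $\|Mv\|^2=\|v\|^2+2\alpha\|v_x\|^2+\alpha^2\|v_{xx}\|^2+O(1)$. It follows that $\|v\|^2=O(1+t)$, and so

$$
\|u(\cdot,t)\|_{H^m}^2=O(1+t)\qquad\text{for every }m. \tag{5}
$$

**Step 2: the Abel mean is one exponential plus a small error.** Fix a real $\lambda$, let $z=\lambda+i\varepsilon$ with $\varepsilon>0$, and set

$$
U_\varepsilon(x)=\varepsilon\int_0^\infty e^{izt}u(x,t)\,dt .
$$

By (5), the integral converges in every $H^m(0,\infty)$. So $U_\varepsilon$ is smooth and bounded on $[0,\infty)$, and may be differentiated under the integral sign. Equation (1) gives $\partial_t\big(e^{izt}M(D_x)u\big)=-ie^{izt}P_z(D_x)u$. Integrating in $t$ and using (5), we obtain

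$$
P_z(D_x)U_\varepsilon=-i\varepsilon M(D_x)u_0 . \tag{6}
$$

Extend $u_0$ to a smooth function on $\mathbb R$ that vanishes for $x\le-1$. The extension lies in every $H^m(\mathbb R)$. Thus $u_0(x)=\int_{\mathbb R}e^{ikx}\phi(k)\,dk$, with $k^j\phi\in L^1$ for all $j$. A bounded particular solution of (6) is

$$
V_\varepsilon(x)=\int_{\mathbb R}\frac{-i\varepsilon}{\omega(k)-\lambda-i\varepsilon}\,e^{ikx}\phi(k)\,dk .
$$

The fraction has modulus at most $1$, because $\omega(k)$ is real. It tends to $0$ as $\varepsilon\downarrow0$, except at the finitely many $k$ with $\omega(k)=\lambda$. By dominated convergence, $V_\varepsilon^{(j)}\to0$ uniformly, for every $j$.

The difference $W=U_\varepsilon-V_\varepsilon$ is a bounded solution on $[0,\infty)$ of the ordinary differential equation $P_z(D_x)W=0$. By Lemma 1, every root other than $\kappa(z)$ lies strictly below the real axis, and so gives only growing modes. Therefore $W=c_\varepsilon e^{i\kappa(z)x}$, that is,

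$$
U_\varepsilon^{(j)}(x)=c_\varepsilon\,(i\kappa(z))^j\,e^{i\kappa(z)x}+V_\varepsilon^{(j)}(x),
\qquad c_\varepsilon=U_\varepsilon(0)-V_\varepsilon(0). \tag{7}
$$

**Step 3: let $\varepsilon\downarrow0$.** By Lemma 2, $c_\varepsilon\to[g_0]_\lambda$. Fix $j$ and $x$ such that $f=\partial_x^ju(x,\cdot)$ is asymptotically periodic. By hypothesis, $x=0$ is always allowed. If $\kappa(\lambda)$ is finite, (7) gives

$$
[f]_\lambda=(i\kappa(\lambda))^j\,e^{i\kappa(\lambda)x}\,[g_0]_\lambda . \tag{8}
$$

Suppose instead that $\kappa(\lambda)=\infty$. By (7) at $x=0$, the quantity $c_\varepsilon\kappa(z)^{j+1}$ stays bounded, because $g_{j+1}$ is bounded. So $c_\varepsilon\to0$ and $c_\varepsilon\kappa(z)^j\to0$. Since $|e^{i\kappa(z)x}|\le1$, we get $[g_0]_\lambda=[f]_\lambda=0$.

Now $[g_0]_\lambda$ equals $a_n$ at $\lambda=-n\omega_0$ and vanishes at all other $\lambda$. Together with Lemma 1, this proves (a), with $k_0(n)=\kappa(-n\omega_0)$. It also shows that the series in (4) is the Fourier series of the periodic limit of $f$.

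**Step 4: convergence.** A continuous periodic function equals its Fourier series if that series converges absolutely. Since $\operatorname{Im}k_0(n)\ge0$, it remains to show that $\sum|k_0(n)|^j|a_n|<\infty$. We may assume $\omega_0>0$.

Choose $R$ and $C$ such that $|\omega(k)|\le C\omega_0|k|^3$ for $|k|>R$. The terms with $|k_0(n)|\le R$ are at most $R^j|a_n|$. For the others, $\omega(k_0(n))=-n\omega_0$ gives $|n|\le C|k_0(n)|^3$. By (8) applied to $g_{j+6}$,

$$
n^2|k_0(n)|^j|a_n|\le C^2|k_0(n)|^{j+6}|a_n|=C^2\big|[g_{j+6}]_{-n\omega_0}\big|\le C^2\sup_t|g_{j+6}(t)| .
$$

These terms are thus $O(n^{-2})$. This proves (4), and (3) is the case $x=0$. ∎

## 4. The radiation condition

Formula (4) with $j=0$ is the asymptotic solution stated in Corollary 1.1 of [MMH]. The rest of that corollary also needs no formula for the roots.

**Corollary.** *A root $k$ of (2) equals $k_0(n)$ if and only if*

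$$
\operatorname{Im}k>0,\qquad\text{or}\qquad k\in\mathbb R\ \text{ and }\ \omega'(k)\ge0. \tag{9}
$$

*In families (I) and (II), there is a compact interval $J$, possibly empty and depending only on the equation, such that $k_0(n)$ is real if and only if $n\omega_0\in J$.*

*Proof.* Put $\lambda=-n\omega_0=\omega(k)$. We must show that (9) holds exactly when $k\in\overline{D^+}$. If $\operatorname{Im}k<0$, both conditions fail. If $\operatorname{Im}k>0$, both hold, because $\omega$ is an open map.

Let $k$ be real, and write $\omega(k+h)=\lambda+ch^m+O(h^{m+1})$ with $m\ge1$ and $c\ne0$ real. If $\omega'(k)\ge0$, then $c>0$ or $m\ge2$. In either case $c\sin m\theta>0$ for some $\theta\in(0,\pi)$, so $k+re^{i\theta}\in D^+$ for small $r>0$. If $\omega'(k)<0$, then for $\xi+i\eta\in\mathbb H$ near $k$,

$$
\operatorname{Im}\omega(\xi+i\eta)=\int_0^\eta\operatorname{Re}\omega'(\xi+is)\,ds<0,
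$$

so $k\notin\overline{D^+}$.

In family (I), $\omega'$ is a concave quadratic. So $G=\{k\in\mathbb R:\omega'(k)\ge0\}$ is a compact interval or is empty, and we take $J=-\omega(G)$. In family (II), equation (2) is a real quadratic, so $k_0(n)$ is real exactly when $\lambda\in\omega(\mathbb R)$. Since $\lambda\ne A_2/\alpha=\omega(\infty)$, we may take $J=-\omega(\mathbb R\cup\{\infty\})$, which is a compact interval. ∎

## 5. Two remarks

**The resonant case.** Here (2) reduces to $-A_1k-A_0+n\omega_0=0$. If $A_1=0$, it has no root, because $\omega$ is not constant. Otherwise its root is real, with $\omega'(k)=-A_1/M(k)$. So $k_0(n)$ exists exactly when $A_1<0$. For the BBM equation $u_t+u_x-u_{xxt}=0$, the index $n=0$ is always resonant, and the theorem applies with $k_0(0)=0$.

**The degenerate case.** Within families (I) and (II), $D^+$ is empty only when $\alpha>0$ and $\omega\equiv A_2/\alpha$. Then no root lies on $\partial D^+$, but $P_z=(A_2/\alpha-z)M$ still has the single root $\kappa(z)=i/\sqrt\alpha$ in $\mathbb H$. Steps 1–3 apply unchanged at every $\lambda\neq A_2/\alpha$. In the setting of [MMH], all periodic limits have period $2\pi/\omega_0$, so only $\lambda\in\omega_0\mathbb Z$ is needed, and (II) excludes $A_2/\alpha$ from this set. Hence (3) and (4) hold in this case too, with $k_0(n)=i/\sqrt\alpha$.

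## References

[BL] J. L. Bona and J. Lenells, *The KdV equation on the half-line: time-periodicity and mass transport*, arXiv:1906.05053.

[BSZ] J. L. Bona, S. M. Sun and B.-Y. Zhang, *A non-homogeneous boundary-value problem for the Korteweg–de Vries equation in a quarter plane*, Trans. Amer. Math. Soc. 354 (2002), 427–490.

[BW] J. L. Bona and J. Wu, *Temporal growth and eventual periodicity for dispersive wave equations in a quarter plane*, Discrete Contin. Dyn. Syst. 23 (2009), 1141–1168.

[FW] A. S. Fokas and M. C. van der Weele, *The unified transform for evolution equations on the half-line with time-periodic boundary conditions*, Stud. Appl. Math. 147 (2021), 1339–1368.

[H] R. Hersh, *Mixed problems in several variables*, J. Math. Mech. 12 (1963), 317–334.

[HWY] J. M.-K. Hong, J. Wu and J.-M. Yuan, *A new solution representation for the BBM equation in a quarter plane and the eventual periodicity*, arXiv:0802.0712.

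[K] H.-O. Kreiss, *Initial boundary value problems for hyperbolic systems*, Comm. Pure Appl. Math. 23 (1970), 277–298.

[L] J. Lighthill, *Waves in Fluids*, Cambridge University Press, 1978.

[MMH] Y. Mao, D. Mantzavinos and M. A. Hoefer, *Long-time asymptotics and the radiation condition for linear evolution equations on the half-line with time-periodic boundary conditions*, arXiv:2307.14670. Journal version: Stud. Appl. Math. 152 (2024), 916–973. Statements and numbering here refer to the arXiv version of July 2023.

[SWY] J. Shen, J. Wu and J.-M. Yuan, *Eventual periodicity for the KdV equation on a half-line*, Physica D 227 (2007), 105–119.
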